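\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title[The Hessian model and Humbert's conic]{The Hessian model gains a node exactly when Humbert's conic splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ohashi proved that a Hutchinson-Weber involution of a Jacobian Kummer surface
degenerates exactly when the Jacobian is Comessatti, in the precise form of five
equivalent conditions on a Weber hexad. We give a simpler proof, valid for every
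curve of genus two. The key is that the conic through the vertices of Humbert's
pentagon pulls back to a part of a plane section of the Hessian model. This
forces any additional contracted curve to be a component of the pullback, and it
replaces the classification of such curves by degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus two. The quotient
$\overline{X}=J(C)/\{\pm1\}$ is a quartic surface with sixteen nodes $n_\alpha$,
indexed by the $2$-torsion points, and its minimal resolution $X$ is a $K3$
surface. Hutchinson \cite{hutchinson} found that for certain sets $W$ of six
nodes, the \emph{Weber hexads}, the quadrics through $W$ map $X$ onto the
Hessian $X_W$ of a cubic surface; see also \cite{dolgachev-keum,rosenberg}.
This \emph{Hessian model} carries a Cremona involution, which lifts to the
\emph{Hutchinson-Weber involution} $\sigma_W$ of $X$. For general $C$, the
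surface $X_W$ has ten nodes and $\sigma_W$ acts freely.

The Jacobian is called \emph{Comessatti} if it has real multiplication by
$\bb{Z}[\varepsilon]$, $\varepsilon=(1+\sqrt5)/2$, compatible with the
polarization. Humbert \cite{humbert} recognized these Jacobians by a conic
through the vertices of a pentagon and tangent to a sixth line. Ohashi
connected the two subjects as follows.

\begin{thm}(\cite[Theorem 4.7]{ohashi})\label{intro}
For every $C$, every Weber hexad $W$ and every $w_0\in W$, the five conditions
below are equivalent.
\begin{enumerate}
\item $X_W$ has an eleventh node.
\item $\sigma_W$ degenerates, that is, its fixed locus is not empty.
\item $\overline{X}$ contains the unique twisted cubic $\overline{E}$ through
the nodes $n_\alpha$, $\alpha\in W$. (Its strict transform $E\subset X$ then
has the intersection numbers (\ref{numbers}).)
\item $J(C)$ is Comessatti, and the pullback of some symmetric theta divisor by
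$\varepsilon$ or $\varepsilon^{-1}$ contains $W$.
\item Project from $n_{w_0}$, so that the other five nodes of $W$ become the
vertices of a pentagon whose sides are five of the six branch lines. Then the
conic through these vertices is tangent to the sixth line.
\end{enumerate}
\end{thm}

The main task is to find the curves contracted by $X\to X_W$. In \cite{ohashi}
this is done by elimination. The local geometry of $X_W$ bounds the degree of
such a curve on $\overline{X}$ by three. Lines are excluded because $J(C)$ has
no rational curves, conics are excluded by a study of the position of the
nodes, and the cubic is unique by Steiner's construction. Humbert's conic
enters only at the end.

We start from that conic. For $w\in W$, let $N_w\subset X$ be the curve over
$n_w$, and let $Z_w\subset X$ be the strict transform of the conic through the
five vertices, tangent to the sixth line or not. The hyperplane class $L$ of
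$X_W$ satisfies
\[ L\sim N_w+Z_w . \]
So a curve of $L$-degree zero which meets $N_w$ has negative intersection with
$Z_w$, and is one of its components. But $Z_w$ is a double cover of the conic
with a branch divisor of degree two, and it splits exactly under condition (5).
This one argument (Proposition \ref{key}) decides when the curve exists, shows
that it is unique, smooth and rational, and gives its intersection numbers. It
uses nothing about $X_W$, and it proves both directions of the equivalence with
(5) along the way. We also need neither the enumeration of Weber hexads nor the
case analysis of tetrads in \cite[Proposition 4.4]{ohashi}: a parity count
produces the hexad of a Comessatti Jacobian (Corollary \ref{title}).

The other ingredients are known. Plane sections of $X_W$ through the image of
$N_w$ appear in \cite{dolgachev-keum,rosenberg}, and the splitting of the conic
is the usual mechanism behind Humbert's theorem, for which see
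\cite{vdg,birkenhake-wilhelm,mistry-sreekantan}. Our contribution is to put
these two facts together. The construction of $X_W$, included for completeness,
is a shortened form of the one in \cite{ohashi}, with the cyclic labelling and
the remark on quartics through ten lines taken from \cite{rosenberg}. The
Jacobian criterion in Proposition \ref{fixed} and the quadratic equation in
Lemma \ref{rm} are used as in \cite{ohashi}. No result of \cite{ohashi} is
assumed, nor is Humbert's theorem.

Section \ref{JK} lists the classical facts we use. Section \ref{hess} constructs
$X_W$ and finds its singularities, and Section \ref{HW} completes the proof.

\section{Jacobian Kummer surfaces}\label{JK}

The facts in this section hold for every $C$; see
\cite[Chapters 10 and 11]{birkenhake-lange} and \cite[Section 10.3]{dolgachev}.
Our notation follows \cite{ohashi}.

Let $p_1,\dots,p_6$ be the Weierstrass points of $C$. The group $J(C)_2$ of
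$2$-torsion points consists of $0$ and the fifteen classes $ij=[p_i-p_j]$. We
have $ij+jk=ik$ and $ij+kl=mn$ when $\{i,j,k,l,m,n\}=\{1,\dots,6\}$.

Let $\Theta\in NS(J(C))$ be the principal polarization, and let $\iota=-1$. The
effective divisors of class $\Theta$ are the curves
$\Theta_\beta=\{[p-\beta]\mid p\in C\}\simeq C$, where $\beta\in\Pic^1(C)$. Such
a curve is \emph{symmetric}, that is $\iota$-stable, if and only if $\beta$
belongs to the set $S(C)$ of the sixteen theta characteristics $[p_i]$ and
$[p_i+p_j-p_k]$.

The $K3$ surface $X$ contains sixteen disjoint smooth rational curves $N_\alpha$
over the nodes $n_\alpha$. The symmetric theta divisors give another sixteen
disjoint smooth rational curves, the \emph{tropes} $T_i$ and $T_{ijk}=T_{lmn}$.
The theta divisor of a trope $T$ meets $J(C)_2$ in the six-element set $I(T)$,
where
\[ I(T_i)=\{0\}\cup\{ij\mid j\ne i\},\qquad I(T_{ijk})=\{ij,jk,ki,lm,mn,nl\}. \]
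The number $(T,N_\alpha)$ is $1$ for $\alpha\in I(T)$ and $0$ otherwise.

\begin{prop}(Kummer quartic model)\label{quartic}
For $\beta\in S(C)$, the system $|2\Theta_\beta|$ embeds $\overline{X}$ in
$\bb{P}^3$ as a quartic, on which translations by $J(C)_2$ act projectively. The
pullback $H$ to $X$ of the hyperplane class satisfies $(H,T)=2$ and
\begin{equation}\label{trope}
H\sim 2T+\sum_{\alpha\in I(T)}N_\alpha
\end{equation}
for every trope $T$.
\end{prop}

\begin{prop}(double plane model)\label{plane}
Projection from $n_0$ is given by $|H-N_0|$ and factors as
$X\xrightarrow{\pi}Y\to\bb{P}^2$. Here $Y$ is the blow-up of the fifteen points
$l_i\cap l_j$, where $l_1,\dots,l_6$ are distinct tangents to a smooth conic,
the image of $N_0$. The map $\pi$ is a finite double cover branched along the
strict transforms of the $l_i$, and $N_{ij}$ is the pullback of the exceptional
curve over $l_i\cap l_j$.
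\end{prop}

The blow-up of $J(C)$ along $J(C)_2$ is a double cover of $X$ branched along
$\sum N_\alpha$. Let $\Xi\subset J(C)$ be an irreducible symmetric curve with
multiplicity $m_\alpha$ at $\alpha$. Its strict transform is the pullback of an
irreducible curve $E\subset X$, while $H$ pulls back to $2\Theta$ and $N_\alpha$
to twice an exceptional curve. Hence
\begin{equation}\label{cover}
(H,E)=(\Theta,\Xi),\qquad (N_\alpha,E)=m_\alpha,\qquad
2(E^2)=(\Xi^2)-\sum m_\alpha^2 .
\end{equation}

We also use three standard facts about a $K3$ surface \cite{BHPV}. Its Picard
group is torsion-free. Its birational self-maps are automorphisms. A nef divisor
$M$ with $(M^2)>0$ has $h^0(M)=(M^2)/2+2$, by Riemann-Roch and vanishing.

\section{The Hessian model}\label{hess}

\noindent\textbf{Weber hexads.}
A two-dimensional subspace of $J(C)_2$ has the form $\{0,ij,kl,mn\}$ or
$\{0,ij,jk,ki\}$. Translates of the first kind are \emph{G\"opel tetrads}, and
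translates of the second kind are \emph{Rosenhain tetrads}. A \emph{Weber hexad}
is the symmetric difference of a G\"opel tetrad and a Rosenhain tetrad with
exactly one common point. The notion is invariant under translation and under
renumbering of the $p_i$.

\begin{lem}\label{normal}
If $W$ is a Weber hexad and $w\in W$, then for a suitable numbering $W+w$ equals
\[ W_0=\{0,12,23,34,45,51\}. \]
In particular $W_0$ is a Weber hexad, for every numbering.
\end{lem}
\begin{proof}
Translate the common point of the two tetrads to $0$. After renumbering they are
$\{0,14,25,36\}$ and $\{0,12,23,31\}$, and by the symmetry $(123)(456)$ we may
take $w=12$ or $w=14$. Then $W+w$ is $\{0,13,32,24,45,51\}$ or
$\{0,24,43,36,65,52\}$.
\end{proof}

\noindent\textbf{The Hessian model.}
Fix a Weber hexad $W$ and put
\[ L=2H-\sum_{\alpha\in W}N_\alpha . \]
Then $(L^2)=4$, and $(L,N_\alpha)$ is $2$ for $\alpha\in W$ and $0$ otherwise.

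\begin{prop}\label{hessian}
The system $|L|$ defines a birational morphism $\varphi$ from $X$ onto a normal
quartic surface
\[ X_W:\quad \sum_{i=1}^5 s_i=0,\qquad
\sum_{i=1}^5\lambda_i\prod_{j\ne i}s_j=0\qquad(\lambda_i\neq0). \]
It contracts the ten curves $N_\alpha$, $\alpha\notin W$, to the ten points
$P_{ijk}=\{s_i=s_j=s_k=0\}$.
\end{prop}
\begin{proof}
We may assume $W=W_0$. Adding the relations (\ref{trope}) for
$T_1,T_4,T_{123},T_{234}$ and dividing by two, we find
\[ L\sim T_1+T_4+T_{123}+T_{234}+N_{46}+N_{56}+N_{16}+N_{13}+N_{14}+N_{24}. \]
Read the letters $1,\dots,5$ modulo $5$, and keep $6$ fixed. Adding $k$ to the
letters preserves $W$ and turns the right-hand side into a divisor
$S_k\in|L|$, with equation $s_k\in H^0(L)$. The components are distributed as
follows.
\[
\begin{array}{c|cccc}
\text{curve} & T_j & T_{j-1,j,j+1} & N_{j6} & N_{j-1,j+1}\\ \hline
\text{lies in $S_k$ for $k=$} & j\pm1 & j\pm2 & j,\ j\pm1 & j,\ j\pm2
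\end{array}
\]
Thus the ten pairs of indices correspond to ten tropes, each of $L$-degree
$4-3=1$, and the ten triples correspond to the $N_\alpha$ with $\alpha\notin W$.

Such an $N_\alpha$ has $L$-degree zero, so it misses the two $S_k$ that do not
contain it. A point outside these ten curves lies on at most one trope, hence on
at most two $S_k$. So $|L|$ has no base points, and $h^0(nL)=2n^2+2$ for
$n\ge1$.

Since $h^0(L)=4$, there is a nontrivial relation $\sum c_ks_k=0$. Given
$l\neq m$, restrict it to the $N_\alpha$ on which only $s_l$ and $s_m$ are
nonzero: we see that $c_l=0$ implies $c_m=0$. Hence every nontrivial relation
involves all five sections. So they span $H^0(L)$, and we can scale them to have
$\sum s_k=0$.

The image $X_W$ is a surface in this $\bb{P}^3$, and
$\deg\varphi\cdot\deg X_W=4$. The trope common to $S_i$ and $S_j$ maps onto the
line $s_i=s_j=0$, so the plane $s_i=0$ contains four distinct lines of $X_W$.
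Therefore $X_W$ is a quartic and $\varphi$ is birational. Moreover the equation
$F$ of $X_W$ restricts on that plane to $\lambda_i\prod_{j\ne i}s_j$ with
$\lambda_i\ne0$. The quartic form $F-\sum_i\lambda_i\prod_{j\ne i}s_j$ vanishes
on five planes, so it is zero.

Finally, a quartic surface has Hilbert polynomial $2n^2+2=h^0(nL)$. So the
cokernel of $\mca{O}_{X_W}\to\varphi_*\mca{O}_X$ has Hilbert polynomial zero. It
therefore vanishes, and $X_W$ is normal.
\end{proof}

\noindent\textbf{Humbert's conic.}
Let $w\in W$ and project from $n_w$. By Lemma \ref{normal} we may suppose that
$w=0$ and $W=W_0$. The other nodes of $W$ go to the vertices
$l_1\cap l_2,\dots,l_5\cap l_1$ of a pentagon. Among any three vertices two are
adjacent, and the side joining them contains no third vertex. So no three are
collinear, and the five lie on a unique conic $D_w$, which is smooth. It is not
the image of $N_0$, since it meets $l_1$ in two points. As $w$ was arbitrary, we
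also see that no four nodes of $W$ are coplanar. Hence the six nodes lie on a
unique twisted cubic \cite[Theorem 1.18]{harris}.

Call an irreducible curve $E\subset X$ \emph{extra} if $(L,E)\le0$ and $E$ is
none of the sixteen $N_\alpha$. The next proposition is the heart of the proof.
It does not depend on Proposition \ref{hessian}.

\begin{prop}\label{key}
Let $w_0\in W$. An extra curve $E$ exists if and only if $D_{w_0}$ is tangent to
the sixth branch line. In that case $E$ is unique, it is smooth and rational,
and
\begin{equation}\label{numbers}
(H,E)=3,\qquad
(N_\alpha,E)=\begin{cases}1&\alpha\in W,\\ 0&\alpha\notin W.\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Take any $w\in W$, normalized as above. By B\'ezout's theorem, $D_w$ meets each
of $l_1,\dots,l_5$ transversally at two vertices and nowhere else. So it passes
through no other point $l_i\cap l_j$, and its strict transform
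$\widetilde{D}\subset Y$ meets the branch curve of $\pi$ exactly in the divisor
$D_w\cap l_6$ of degree two. Put $Z_w=\pi^*\widetilde{D}$. Its class is
$2(H-N_0)-\sum_{\alpha\in W-\{0\}}N_\alpha$, so
\begin{equation}\label{split}
L\sim N_w+Z_w,\qquad (L,Z_w)=2.
\end{equation}

If $D_w$ is not tangent to $l_6$, then $Z_w$ is a double cover of $\bb{P}^1$
branched at two distinct points. It is irreducible, and by (\ref{split}) it is
not extra.

If $D_w$ is tangent to $l_6$, then the cover has equation $y^2=t^2$. So
$Z_w=E_1+E_2$, and $\pi$ maps each $E_k$ isomorphically onto $\widetilde{D}$. By
the projection formula, $(H-N_0,E_k)=2$ and $(N_\alpha,E_k)$ is as in
(\ref{numbers}) for all $\alpha\ne0$. Writing $a_k=(N_0,E_k)\ge0$, we get
\[ (H,E_k)=a_k+2,\qquad (L,E_k)=a_k-1, \]
and $a_1+a_2=4$ by (\ref{split}). Relation (\ref{trope}) gives
$(H,E_k)=2(T_{123},E_k)+3$, so $a_k$ is odd. Hence $\{a_1,a_2\}=\{1,3\}$.
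Exactly one component of $Z_w$ is therefore extra, and it satisfies
(\ref{numbers}).

Now let $E$ be any extra curve. Since
$\sum_{w\in W}(N_w,E)\ge 2(H,E)>0$, it meets $N_w$ for some $w\in W$. For each
such $w$ we have
\[ (Z_w,E)=(L,E)-(N_w,E)<0, \]
so $E$ is a component of $Z_w$. By the two cases above, $D_w$ is tangent to the
sixth line and $E$ is the unique extra component of $Z_w$. In particular $E$
satisfies (\ref{numbers}). It therefore meets $N_{w_0}$, and we may take
$w=w_0$.
\end{proof}

\begin{cor}\label{nodes}
The singular points of $X_W$ are the ten $P_{ijk}$ and, if the extra curve $E$
exists, an eleventh point $\varphi(E)$. All are ordinary nodes, and no
coordinate $s_i$ vanishes at the eleventh.
\end{cor}
\begin{proof}
The curves contracted by $\varphi$ are the $N_\alpha$ with $\alpha\notin W$, and
$E$ if it exists. They are smooth rational $(-2)$-curves, disjoint by
(\ref{numbers}). Since $X_W$ is normal, Zariski's main theorem shows that
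$\varphi$ contracts them to distinct points and is an isomorphism elsewhere. The
contraction of a $(-2)$-curve is an ordinary node \cite[III.7]{BHPV}. A singular
point in the plane $s_i=0$ is singular on the union of four lines cut by that
plane, so it is some $P_{ijk}$.
\end{proof}

\section{Hutchinson-Weber involutions and Comessatti surfaces}\label{HW}

\noindent\textbf{Hutchinson-Weber involutions.}
In the torus $U=\{s_1\cdots s_5\ne0\}\subset\bb{P}^4$, the equations of $X_W$
read $\sum s_i=0$ and $\sum\lambda_i/s_i=0$. The involution
$(s_i)\mapsto(\lambda_i/s_i)$ of $U$ exchanges them. The automorphism it induces
on $X$ is, by definition, $\sigma_W$.

\begin{prop}\label{fixed}
The fixed locus of $\sigma_W$ is the extra curve if there is one, and is empty
otherwise.
\end{prop}
\begin{proof}
Consider the equations
\begin{equation}\label{squares}
s_1^2/\lambda_1=\dots=s_5^2/\lambda_5 .
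\end{equation}
Their solutions in $\bb{P}^4$ all lie in $U$, and are the fixed points of the
involution of $U$. They also say that the gradients $(1,\dots,1)$ and
$(-\lambda_i/s_i^2)$ of the two equations of $X_W$ are proportional. By
Corollary \ref{nodes}, a point of $X_W$ satisfies (\ref{squares}) if and only if
it is an eleventh node.

For $x\in X$ write $\varphi(x)=(s_i)$ and $\varphi(\sigma_Wx)=(s_i')$. The
equations $s_is_i'/\lambda_i=s_js_j'/\lambda_j$ hold on a dense subset of $X$,
hence everywhere. So if $x$ is fixed, $\varphi(x)$ satisfies (\ref{squares}),
and $x$ lies on an extra curve.

Conversely, let $E$ be extra and $\varphi(E)=(b_i)$. By (\ref{squares}), in the
coordinates $t_i=s_i/b_i$ the involution is $(t_i)\mapsto(1/t_i)$. Its
differential at $\varphi(E)$ is $-1$, so it acts trivially on the projectivized
tangent cone of the node, which is $E$.
\end{proof}

\noindent\textbf{Comessatti surfaces.}
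Let $f\mapsto f'$ denote the Rosati involution of $\End(J(C))$ defined by
$\Theta$.

\begin{dfn}\label{come}
The Jacobian $J(C)$ is \emph{Comessatti} if it has an endomorphism $\varepsilon$
with $\varepsilon^2=\varepsilon+1$ and $\varepsilon'=\varepsilon$. Such an
$\varepsilon$ is an automorphism, and we put
\[ \mca{W}_\varepsilon=\{u^*\Theta_\beta\mid u=\varepsilon^{\pm1},\ \beta\in S(C)\}. \]
\end{dfn}

The equality $\varepsilon'=\varepsilon$ is used in \cite{ohashi} as well, and it
cannot be omitted (Remark \ref{rosati}).

For $M\in NS(J(C))$, let $\phi_M$ be the associated homomorphism to the dual
abelian surface. By \cite[Section 5.2]{birkenhake-lange}, the map
$M\mapsto f_M=\phi_\Theta^{-1}\phi_M$ is an isomorphism from $NS(J(C))$ onto the
group of endomorphisms with $f'=f$, and
\begin{equation}\label{char}
f_M^2-(\Theta,M)f_M+\tfrac12(M^2)=0,\qquad f_{u^*\Theta}=u'u
\quad\text{for }u\in\End(J(C)).
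\end{equation}

\begin{lem}\label{rm}
An irreducible symmetric curve $\Xi\subset J(C)$ belongs to
$\mca{W}_\varepsilon$ for some $\varepsilon$ as in Definition \ref{come} if and
only if $(\Theta,\Xi)=3$ and $(\Xi^2)=2$.
\end{lem}
\begin{proof}
If $\Xi\in\mca{W}_\varepsilon$, then $f_\Xi=\varepsilon^{\pm2}$ has minimal
polynomial $t^2-3t+1$, and (\ref{char}) gives the two numbers. Conversely, these
numbers give $f_\Xi^2-3f_\Xi+1=0$. Then $\varepsilon=f_\Xi-1$ satisfies
$\varepsilon'=\varepsilon$ and $\varepsilon^2=f_\Xi=\varepsilon+1$. Hence $\Xi$
has class $\varepsilon^*\Theta$. So $\varepsilon(\Xi)$ is a symmetric curve of
class $\Theta$, that is, some $\Theta_\beta$ with $\beta\in S(C)$.
\end{proof}

We can now prove Theorem \ref{intro}, in the following form.

\begin{thm}\label{main}
For every Weber hexad $W$ and every $w_0\in W$, each of the following conditions
is equivalent to the existence of an extra curve.
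\begin{enumerate}
\item $X_W$ has an eleventh node.
\item $\sigma_W$ has a fixed point.
\item The twisted cubic through the nodes $n_\alpha$, $\alpha\in W$, lies on
$\overline{X}$.
\item $J(C)$ is Comessatti and, for some $\varepsilon$, a curve
$\Xi\in\mca{W}_\varepsilon$ contains $W$.
\item $D_{w_0}$ is tangent to the sixth branch line.
\end{enumerate}
The extra curve is then the strict transform of the twisted cubic, and it
satisfies (\ref{numbers}).
\end{thm}
\begin{proof}
For (1), (2) and (5) this is Corollary \ref{nodes}, Proposition \ref{fixed} and
Proposition \ref{key} respectively.

Assume (3) or (4). Then $\overline{X}$ contains an irreducible curve of degree
three through the six nodes; in case (4) it is the image of $\Xi$, by Lemma
\ref{rm} and (\ref{cover}). Its strict transform $E$ has
$(L,E)\le2\cdot3-6=0$, so it is extra.

Conversely, let $E$ be extra. By (\ref{numbers}), its image in $\overline{X}$ is
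an irreducible cubic through the six nodes. These are not coplanar, so the cubic
is twisted, and (3) holds. Next, $E$ meets $\sum N_\alpha$ transversally in six
points, so its preimage in the blow-up of $J(C)$ is irreducible. Thus $E$ comes
from an irreducible symmetric curve $\Xi\subset J(C)$. By (\ref{cover}), $\Xi$
contains $W$, and $(\Theta,\Xi)=3$ and $(\Xi^2)=-4+6=2$. Lemma \ref{rm} gives
(4).
\end{proof}

It remains to see that a Comessatti Jacobian always supplies a hexad. Combined
with condition (5), this also recovers Humbert's theorem.

\begin{cor}\label{title}
Some Hutchinson-Weber involution of $X$ degenerates if and only if $J(C)$ is
Comessatti.
\end{cor}
\begin{proof}
One direction is (2)$\Rightarrow$(4). For the other, take
$\Xi=\varepsilon^*\Theta_{[p_1]}$. This smooth symmetric curve meets $J(C)_2$ in
a set $W$ of six points, one of which is $0$. View the other five as the edges
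of a graph on $\{1,\dots,6\}$, and let $d_i$ be the degree of the vertex $i$.
For the curve $E\subset X$ given by $\Xi$, formulas (\ref{trope}) and
(\ref{cover}) yield
\[ (\Theta,\Xi)=2(T_i,E)+1+d_i . \]
The left side is odd by Lemma \ref{rm}, so every $d_i$ is even. The graph is
thus an edge-disjoint union of cycles, each of length at least three. Having
five edges, it is a pentagon. By Lemma \ref{normal}, $W$ is a Weber hexad, and
it satisfies (4).
\end{proof}

\begin{rem}\label{rosati}
This remark concerns the definition and is not used in the proof. In
\cite[Definition 4.3]{ohashi} only the inclusion
$\bb{Z}[\varepsilon]\subset\End(J(C))$ is required, and
$\varepsilon'=\varepsilon$ is then inferred from positivity. The inference is
valid when the Rosati involution preserves $\bb{Z}[\varepsilon]$. In general the
equality must be read as part of the definition, as the following example shows.

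Let $A=(\bb{C}/\bb{Z}[\sqrt{-8}])^2$. Identify $NS(A)$ with the Hermitian
matrices over $\bb{Z}[\sqrt{-8}]$, so that $(M^2)=2\det M$, and put
\[ \Theta=\begin{pmatrix}3&\sqrt{-8}\\-\sqrt{-8}&3\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}0&1\\1&1\end{pmatrix}. \]
The number $\Delta(M)=(\Theta,M)^2-2(M^2)$ depends only on $M$ modulo
$\bb{Z}\Theta$. To compute it we may take
$M=\left(\begin{smallmatrix}x&z\\z&y\end{smallmatrix}\right)$ with
$x,y,z\in\bb{Z}$, and then
\[ \Delta(M)=8(x+y)^2+(x-y)^2+4z^2 . \]
This is never $1$ or $5$. As $1$ does not occur, the principal polarization
$\Theta$ is not a product, so $(A,\Theta)$ is a Jacobian. As $5$ does not occur,
no class has $(\Theta,M)=3$ and $(M^2)=2$, so no $\sigma_W$ degenerates. Yet
$\varepsilon^2=\varepsilon+1$, and $(\Theta,\varepsilon^*\Theta)=43$ is odd, so
$\varepsilon^*\Theta_{[p_1]}$ contains a Weber hexad by the proof of Corollary
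\ref{title}.
\end{rem}

\end{document}
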